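# Closed-Form Deforming Maps for Covariant Weyl and Clifford Algebras of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one formula, in terms of the Drinfel'd twist and a product of Gamma functions, for the covariant deforming map of a large family of q-deformed Weyl and Clifford algebras. The family contains every algebra of braid-matrix type attached to a simple module of a simple Lie algebra, the exceptional cases included, and the algebras of any number of copies of the defining module of sl(N). Braided chains are covered as a consequence. The formula holds both formally and for every q > 0. In rank one it is Fiore's solution for sl(N). In rank two it corrects the solution announced for so(N), which fails at third order in log q.

## 1. Introduction

A q-deformed Weyl or Clifford algebra 𝒜^h, with q = e^h, is a trivial formal deformation of its classical limit 𝒜 (see [5]). An isomorphism 𝒜^h → 𝒜[[h]] is called a *deforming map*. The rigidity argument does not produce one explicitly, and it says nothing about numerical values of q.

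Fiore [1, 2] showed that the Drinfel'd twist converts the search for a covariant deforming map into equations that involve only the Knizhnik–Zamolodchikov (KZ) associator. He solved them for one copy of the defining module of sl(N) [1, Theorem 1]. For so(N) he announced a solution without proof [1, Theorem 2]. The algebras with several copies, and the Clifford algebra for sp(2N), were introduced in [3]. Fiore, Steinacker and Wess [4] showed how to decouple the copies in a braided chain. To our knowledge, sl(N) with its defining module has remained the only case in which the equations of [1] were proved to have a closed-form solution.

We solve them for all the modules in the table of Sect. 2.2. In each case the Fock space splits into simple modules labelled by partitions with at most r rows, and a creation operator adds one box. Our solution multiplies the part that adds a box in row i by the Gamma product (5.2). We prove the following.

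- The resulting operators define a covariant deforming map, unique up to conjugation by invariants (Theorem 1).
- The ansatz used in [1] for sl(N) and so(N) fails as soon as the partition (2,1) occurs. In particular [1, Theorem 2], as stated in the e-print, is false (Corollary 1).
- Braided chains of any length have explicit deforming maps (Corollary 2).
- For simple modules of simple Lie algebras no further case exists (Proposition 6).
- For every q > 0 the formula realizes the deformed Fock ∗-representation on the ordinary Fock space (Theorem 2).

Several ingredients have precedents. The reduction in Sect. 3 is Fiore's. Fock norms and eigenvalues of invariant operators on these quantum spaces were studied in [9, 10, 11], and our formula (4.4) overlaps with that work. Such data give only the moduli of our coefficients, while the associator also constrains their phases. Dressing generators by Gamma functions is the method of Gautam and Toledano Laredo [12] for Yangians, and it underlies the isomorphism of Appel and Gautam [13] for U_h sl(N). Toledano Laredo [14] reduced a KZ system for so(2N) to a third-order scalar equation. Our main step is a reduction of this kind that is uniform in the module and leads to a ₃F₂ series.

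Sect. 2 fixes the setting and Sect. 3 introduces the candidate generators. Sect. 4 computes the invariants needed in Sect. 5, where the equations are solved. Sect. 6 treats real q. The longer proofs are in the Appendix.

## 2. Preliminaries and notation

### 2.1 The twist and the associator

Let 𝔤 = 𝔤₀ ⊕ ℂ with 𝔤₀ semisimple. Let Ω ∈ 𝔤⊗𝔤 be a real symmetric invariant tensor, and C its Casimir, so that 2Ω = ΔC − C⊗1 − 1⊗C. Put ħ = h/2πi. Consider the solutions G₀, G₁ of

$$G'=2\hbar\Big(\frac{\Omega_{12}}{x}+\frac{\Omega_{23}}{x-1}\Big)G$$

for which $G_0\,x^{-2\hbar\Omega_{12}}$ and $G_1(1-x)^{-2\hbar\Omega_{23}}$ are holomorphic, with value 1, at x = 0 and x = 1 respectively. The KZ associator is Φ = G₁⁻¹G₀. On finite-dimensional unitary modules it is unitary for real h and analytic near the real h-axis. Its inverse is the minimal coassociator of [1].

By Drinfel'd's theorem [6] there are an algebra isomorphism φ_h : U_h𝔤 → U𝔤[[h]] and a counital twist 𝓕 = 1 + O(h) in (U𝔤⊗U𝔤)[[h]] such that, after identification by φ_h,

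$$\Delta_h=\mathcal F\Delta(\cdot)\mathcal F^{-1},\qquad \mathcal R=\mathcal F_{21}q^{\Omega}\mathcal F^{-1},\qquad \mathcal F_{12}\mathcal F_{12,3}=\mathcal F_{23}\mathcal F_{1,23}\,\Phi .\tag{2.1}$$

We fix any such twist. The centre of 𝔤 affects only the factor q^Ω. With the normalization of Ω chosen below, our q is the q² of [1] for Weyl algebras and the q⁻² of [1] for Clifford algebras.

### 2.2 The covariant algebras

Let (V, ρ) be a 𝔤-module on which the central generator acts as 1. Let P be the flip of V⊗V in the Weyl case and minus the flip in the Clifford case, and put Π = (1−P)/2. The algebra 𝒜, with generators $a^+_\alpha, a^\alpha$, acts faithfully on its Fock space S, the symmetric or exterior algebra of V. The Lie algebra acts on S through $\sigma(x)=\rho(x)^\alpha_\beta\,a^+_\alpha a^\beta$.

We treat the following cases. Y is a set of partitions with at most r rows.

| Type | 𝔤₀ | V | r | θ | Y |
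|---|---|---|---|---|---|
| Weyl | sl(M)⊕sl(N) | ℂ^M⊗ℂ^N | min(M,N) | 1 | all |
| Weyl | sl(N) | Sym²ℂ^N | N | 1/2 | all |
| Weyl | sl(N) | Λ²ℂ^N | ⌊N/2⌋ | 2 | all |
| Weyl | so(N), N ≥ 3 | ℂ^N | 2 | N/2 − 1 | all |
| Weyl | so(10) | 16 | 2 | 3 | all |
| Weyl | E₆ | 27 | 3 | 4 | all |
| Clifford | sl(M)⊕sl(N) | ℂ^M⊗ℂ^N | M | 1 | λ₁ ≤ N |
| Clifford | sp(2N) | ℂ^{2N} | 2 | −N − 1 | λ₁ ≤ N |

For λ ∈ Y put

$$L_i=\lambda_i+\theta(r-i),\qquad l_i=\lambda_i-1-\theta(i-1).$$

The L_i are distinct. If λ − ε_i is a partition, we call (i, λ) an *edge*. For a suitable Ω the following classical facts hold (Appendix A.1).

- **(H1)** ΩΠ = 0 on V⊗V.
- **(H2)** S = ⊕_{λ∈Y} S_λ, where the S_λ are simple, pairwise inequivalent, and of degree |λ|.
- **(H3)** Hom_𝔤(V⊗S_κ, S_λ) is zero unless κ = λ − ε_i for some i, and then it has dimension at most one.
- **(H4)** ½(C_λ − C_{λ−ε_i} − C_V) = l_i. So Ω acts as l_i on a copy of S_λ in V⊗S_{λ−ε_i}.

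In particular, on the part P = 1 of V⊗V the eigenvalues of Ω lie in {1, −θ}.

On V⊗V put

$$\hat R=\mathcal F Pq^{\Omega}\mathcal F^{-1},\qquad \hat\Pi=\mathcal F\,\Pi\,\mathcal F^{-1}=\frac{(\hat R-q)(\hat R-q^{-\theta})}{(1+q)(1+q^{-\theta})}.$$

The matrix R̂ satisfies the braid relation and equals −1 on the image of Π̂. The algebra 𝒜^h is the h-adically complete algebra with generators $A^+_\alpha, A^\alpha$ and relations

$$\hat\Pi^{\mu\nu}_{\alpha\beta}A^+_\mu A^+_\nu=0,\qquad \hat\Pi^{\alpha\beta}_{\mu\nu}A^\nu A^\mu=0,\qquad A^\alpha A^+_\beta=\delta^\alpha_\beta+\hat R^{\alpha\mu}_{\beta\nu}A^+_\mu A^\nu .\tag{2.2}$$

These are the relations of [1, 3], with the fermionic sign absorbed into P. The first and seventh rows of the table are the M-copy algebras of [3]. A deforming map is *covariant* if it carries the action of U_h𝔤 on 𝒜^h to

$$x\triangleright_h b=\sigma\varphi_h(x_{(1)})\;b\;\sigma\varphi_h(S_hx_{(2)}).$$

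## 3. Candidates for the deformed generators

We assemble a family of creators into a map A⁺ : V⊗S → S, $e_\alpha\otimes s\mapsto A^+_\alpha s$. A family of annihilators gives A : S → V⊗S, $s\mapsto\sum e_\alpha\otimes A^\alpha s$. The undeformed maps a⁺ and a = (a⁺)† are defined in the same way. The adjoint refers to the Fock inner product, and h is treated as real. Relations (2.2) become

$$A^+(1\otimes A^+)\hat\Pi=0,\qquad \hat\Pi(1\otimes A)A=0,\qquad AA^+=1+(1\otimes A^+)\hat R(1\otimes A).\tag{3.1}$$

Following [1], we write

$$A^+=\mathsf a^+F^{-1},\qquad A=F\,\mathsf a,\qquad F=(\rho\otimes\sigma)\mathcal F.\tag{3.2}$$

**Proposition 1** (cf. [1]). *The generators are covariant if and only if $\mathsf a^+$ and $\mathsf a$ are 𝔤-linear. In that case the three relations (3.1) are respectively equivalent to*

$$\mathsf a^+(1\otimes\mathsf a^+)\Phi\Pi=0,\quad \Pi\Phi^{-1}(1\otimes\mathsf a)\mathsf a=0,\quad \mathsf a\,\mathsf a^+=1+(1\otimes\mathsf a^+)\Phi Pq^{\Omega_{12}}\Phi^{-1}(1\otimes\mathsf a).\tag{3.3}$$

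*Proof.* Covariance means that A⁺ and A are U_h𝔤-linear, and F intertwines Δ with Δ_h. This gives the first statement. By linearity,

$$A^+(1\otimes A^+)=\mathsf a^+(1\otimes\mathsf a^+)\,\mathcal F_{1,23}^{-1}\mathcal F_{23}^{-1}=\mathsf a^+(1\otimes\mathsf a^+)\,\Phi J^{-1},\qquad J=\mathcal F_{12}\mathcal F_{12,3}.$$

Moreover Π̂ = JΠJ⁻¹ and R̂ = JPq^{Ω₁₂}J⁻¹ on V⊗V⊗S. The first equivalence follows, and the other two follow by the same substitution. ∎

Let $m_i^\lambda:V\otimes S_{\lambda-\epsilon_i}\to S_\lambda$ be the components of a⁺. They are nonzero by Lemma 2 below. By (H3), the 𝔤-linear candidates are therefore

$$a^+[c]=\sum c_i(\lambda)\,m_i^\lambda,\qquad a[d]=\sum d_i(\lambda)\,(m_i^\lambda)^\dagger,$$

where c and d are functions on the edges.

Two edges (i, λ), (j, λ) with i ≠ j span a *square*, whose bottom vertex is κ = λ − ε_i − ε_j. Its parameter is ξ = L_i − L_j. If θ > 0 then |ξ| ≥ 1 + θ. For sp(2N) we have 2 ≤ |ξ| ≤ N. In every case

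$$\xi\notin\{0,\ \pm1,\ \pm\theta,\ \pm(1-\theta)\}.\tag{3.4}$$

For an edge function with invertible values, define its *holonomy* around the square by

$$\operatorname{hol}(c)=\frac{c_j(\lambda)\,c_i(\lambda-\epsilon_j)}{c_i(\lambda)\,c_j(\lambda-\epsilon_i)}.$$

If $c_i(\lambda)=g(L_i)\prod_{k\ne i}\chi(L_i-L_k)$, all factors cancel except those with k ∈ {i, j}, and

$$\operatorname{hol}(c)=\frac{\chi(-\xi)\,\chi(1+\xi)}{\chi(\xi)\,\chi(1-\xi)}.\tag{3.5}$$

**Lemma 1.** *Two edge functions with invertible values coincide if they have the same holonomies and the same nonzero sums Σ_i c_i(λ) for all λ ≠ ∅.*

*Proof.* Suppose they agree below λ. Equality of holonomies shows that their ratio on the edge (i, λ) is independent of i. Equality of the sums shows that this ratio is 1. ∎

## 4. Classical and quantum invariants

On V⊗V⊗S_κ put T = Ω₁₂ and D = Ω₂₃ − Ω₁₃. For a square put

$$\phi=m_j^\lambda(1\otimes m_i^{\lambda-\epsilon_j}),\qquad \phi'=m_i^\lambda(1\otimes m_j^{\lambda-\epsilon_i}),\qquad e=\phi+\phi'.$$

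Thus e is the component V⊗V⊗S_κ → S_λ of a⁺(1⊗a⁺).

**Lemma 2.** *We have φ(D−T) = ξφ, φ′(D−T) = −ξφ′, and*

$$eT^2=(1-\theta)eT+\theta e,\qquad eDT=eTD=0,\qquad eD^2=\xi^2e-eT^2.\tag{4.1}$$

*Furthermore eD ≠ 0, and every $m_i^\lambda$ is nonzero.*

*Proof.* By (H4), φΩ₂₃ = l_iφ and φ(Ω₁₂+Ω₁₃) = l_jφ. The same holds for φ′ with i and j exchanged. This proves the first two identities.

We have eP = e, PD = −DP, and PT = TP = T by (H1). Hence eDT = 0 and e(T−1)(T+θ) = 0. Now split e(D−T)² = ξ²e into its even and odd parts under right multiplication by P. This gives the remaining identities in (4.1).

We prove $m_i^\lambda\neq0$ by induction on |λ|. Since V generates S, some $m_j^\lambda$ is nonzero. For any other edge (i, λ), the induction hypothesis then gives φ ≠ 0. If $m_i^\lambda=0$, then e(D−T) = ξe, whose even part is eT = −ξe. This forces ξ ∈ {−1, θ}, contrary to (3.4).

Finally, eD = 0 would give eT² = ξ²e and hence ξ² ∈ {1, θ²}, again contrary to (3.4). ∎

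Let n_i(λ) > 0 be the scalar $m_i^\lambda(m_i^\lambda)^\dagger$. The next formula is a known Jack binomial coefficient [17]. We include its short derivation because it covers the Clifford cases too.

**Proposition 2.** *We have*

$$n_i(\lambda)=L_i\prod_{k\ne i}\frac{L_i-L_k-\theta}{L_i-L_k}.\tag{4.2}$$

*Every symmetric polynomial in L₁, …, L_r is the eigenvalue function on ⊕S_λ of an element of 𝒜.*

*Proof.* Put n = φφ† and n′ = φ′φ′†, so that hol(n) = n/n′. We have φφ′† = 0, and eDe† = 0 by parity. Therefore ξ(n − n′) = −eTe†. By (4.1), eT(D − T + 1 − θ) = −θe. Multiplying this on the right by φ† and by φ′† evaluates eTe†, and we obtain

$$\xi(n-n')=\frac{\theta n}{\xi+1-\theta}-\frac{\theta n'}{\xi+\theta-1},\qquad\text{so}\qquad \frac n{n'}=\frac{(\xi-1)(\xi+\theta)(\xi+1-\theta)}{(\xi+1)(\xi-\theta)(\xi+\theta-1)}.$$

By (3.5) this is also the holonomy of the right side of (4.2). That expression vanishes exactly when (i, λ) is not an edge. Denote it by ν_i. Partial fractions give

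$$\prod_k\frac{u-L_k-\theta}{u-L_k}=1-\frac{\theta r}{u}-\frac{\theta}{u}\sum_i\frac{\nu_i}{u-L_i}.\tag{4.3}$$

The coefficient of u⁻² yields Σν_i = |λ|. Also Σn_i = |λ|, since a⁺a is the number operator. Lemma 1 now proves (4.2).

Put X = (ρ⊗σ)Ω + 1 + θ(r−1). By (H4), $m_i^\lambda X=L_i\,m_i^\lambda$. So a⁺X^k a ∈ 𝒜 has eigenvalue Σ_i L_i^k n_i, and each coefficient of (4.3) is the eigenvalue function of an element of 𝒜. In the logarithm of (4.3), the coefficient of u^{−k−1} is −θΣ_iL_i^k plus a combination of lower power sums. Since θ ≠ 0, all power sums are obtained. ∎

The q-analogue of (4.2) is

$$N_i(\lambda)=\frac{q^{L_i}-1}{q-1}\prod_{k\ne i}\frac{q^{L_i-\theta}-q^{L_k}}{q^{L_i}-q^{L_k}}.\tag{4.4}$$

It also vanishes when (i, λ) is not an edge. It satisfies

$$\sum_iN_i(\lambda)=\sum_{i=1}^r q^{-\theta(i-1)}\,\frac{q^{\lambda_i}-1}{q-1}=:\mathcal N_\lambda.\tag{4.5}$$

To see this, put x_k = q^{L_k} and t = q^{−θ}, and let $E_i=\prod_{k\ne i}(tx_i-x_k)/(x_i-x_k)$. Then

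$$\prod_k\frac{tu-x_k}{u-x_k}=t^r+(t-1)\sum_i\frac{x_iE_i}{u-x_i}.$$

Evaluation at u = 0 gives ΣE_i = (t^r−1)/(t−1), and expansion at infinity gives Σx_iE_i = t^{r−1}Σx_i. These familiar identities [17] imply (4.5).

In Appendix A.3 we prove that 𝒩_λ is the spectrum of the deformed number operator.

**Proposition 3.** *Let A⁺ = a⁺ + O(h) be a U_h𝔤-linear operator satisfying the first relation (3.1). There is a unique A that annihilates the vacuum and satisfies the third relation. It is U_h𝔤-linear, equals a + O(h), and satisfies the second relation. Moreover A⁺A acts on S_λ as 𝒩_λ.*

## 5. Solution of the deformed commutation relations

### 5.1 The general formula

Put

$$\gamma(z)=\Gamma(1+\hbar z),\qquad B(\xi)=\frac{\gamma(\xi)\,\gamma(\xi+\theta-1)}{\gamma(\xi-1)\,\gamma(\xi+\theta)}.$$

The effect of the associator is given by the following result, proved in Appendix A.2.

**Proposition 4.** *Let c = 1 + O(h). Then $\mathsf a^+=a^+[c]$ satisfies the first equation (3.3) if and only if, on every square,*

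$$\operatorname{hol}(c)=B(\xi)/B(-\xi).\tag{5.1}$$

**Theorem 1.** *For any row of the table, let*

$$c_i(\lambda)=q^{\,l_i/4}\;\frac{\gamma(1)}{\gamma(L_i)}\;\prod_{k\ne i}\frac{\gamma(L_k-L_i)}{\gamma(L_k-L_i+\theta)},\tag{5.2}$$

*and let c̄ be obtained by replacing ħ with −ħ in the Gamma functions. Put*

$$A^+=a^+[c]\,F^{-1},\qquad A=F\,a[\bar c].\tag{5.3}$$

1. *The components $A^+_\alpha, A^\alpha$ lie in 𝒜[[h]] and satisfy (2.2). They define a covariant isomorphism 𝒜^h → 𝒜[[h]].*
2. *The invariant $A^+_\alpha A^\alpha$ acts on S_λ as 𝒩_λ.*
3. *Every covariant deforming map is obtained from (5.3) by conjugating with an operator that is scalar on each S_λ.*

*Proof.* Apply (3.5) with χ(z) = γ(−z)/γ(θ−z). It shows that (5.2) satisfies (5.1). By Propositions 1 and 4, A⁺ satisfies the first relation (3.1). Proposition 3 supplies an A for which all three relations hold. By linearity A = F a[d] for some d = 1 + O(h). We must show that d = c̄.

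Since Φ is unitary, the adjoint of the second equation (3.3) is the first equation for a⁺[d̄]. Proposition 4 gives hol(d̄) = hol(c). Hence the edge functions c·d·n and c·c̄·n have the same holonomies.

The reflection formula gives γ(z)γ(−z) = (hz/2)/sinh(hz/2). Together with l_i = L_i − 1 − θ(r−1), it yields

$$c_i\bar c_i\,n_i=q^{\,l_i/2}\,\frac{\sinh(hL_i/2)}{\sinh(h/2)}\prod_{k\ne i}\frac{\sinh\big(h(L_i-L_k-\theta)/2\big)}{\sinh\big(h(L_i-L_k)/2\big)}=N_i(\lambda).$$

So Σ_i c_i c̄_i n_i = 𝒩_λ by (4.5). On the other hand Σ_i c_i d_i n_i is the eigenvalue of A⁺A, which is 𝒩_λ by Proposition 3. Lemma 1 gives d = c̄. This proves the relations as operator identities, and it proves statement 2.

Next we show that the components lie in 𝒜[[h]]. Extend the product in (5.2) to all k and compensate by the factor γ(θ). Each Taylor coefficient of c_i(λ) is then a polynomial in L_i and the power sums of L₁, …, L_r, and this polynomial does not depend on i. By Proposition 2, each Taylor coefficient of a⁺[c] is a finite sum of terms Z a⁺X^k with Z ∈ 𝒜. Its components therefore lie in 𝒜. The same holds for the adjoint a[c̄], and the entries of F^{±1} lie in 𝒜[[h]].

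We thus have a covariant homomorphism f : 𝒜^h → 𝒜[[h]] that is the identity modulo h. It is surjective by completeness. If f(b) = 0, then b = hb′ with f(b′) = 0, so b ∈ ⋂hⁿ𝒜^h = 0. This proves statement 1.

Another covariant solution has an edge function c′ with hol(c′/c) = 1. We can therefore define v(∅) = 1 and v(λ) = v(λ−ε_i)c′_i(λ)/c_i(λ), independently of i. Conjugation by v carries one family of creators to the other. The annihilators correspond by the uniqueness in Proposition 3. ∎

*Remark 1.* For r = 1 there are no squares, and c c̄ = (qⁿ−1)/((q−1)n) on states with n particles. This is [1, Theorem 1].

*Remark 2.* If R̂ is replaced by R̂⁻¹ in (2.2), the theorem holds with q^{−l_i/4} in (5.2) and q⁻¹ in 𝒩_λ. The proof is the same, with R̂⁻¹ in Appendix A.3.

### 5.2 The case of so(N) and the earlier ansatz

For so(N) put ℓ = L₁ − L₂, which is the operator l of [1]. Then

$$c_1=q^{\,l_1/4}\,\frac{\gamma(1)}{\gamma(L_1)}\,\frac{\gamma(-\ell)}{\gamma(\theta-\ell)},\qquad c_2=q^{\,l_2/4}\,\frac{\gamma(1)}{\gamma(L_2)}\,\frac{\gamma(\ell)}{\gamma(\theta+\ell)}.$$

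The last quotients have no counterpart in [1], and they cannot be removed by conjugation.

**Corollary 1.** *Let v and v̂ be invertible operators, equal to 1 + O(h) and scalar on each S_λ.*

*(a) If (2,1) ∈ Y, the first equation (3.3) has no solution $\mathsf a^+=v\,a^+v^{-1}$. In particular, the creators of [1, Theorem 2] violate their commutation relations at order h³ for every N ≥ 3.*

*(b) If (3,2,1) ∈ Y, for instance for E₆, it has no solution $\mathsf a^+=v\,a^+\hat v$ either.*

*Proof.* We have

$$\log B(\xi)=\sum_{k\ge2}\frac{\zeta(k)(-\hbar)^k}{k}\Big[\xi^k+(\xi+\theta-1)^k-(\xi-1)^k-(\xi+\theta)^k\Big].$$

The bracket is a polynomial with leading term −θk(k−1)ξ^{k−2}. Therefore

$$\log\frac{B(\xi)}{B(-\xi)}=4\zeta(3)\theta\,\xi\,\hbar^3+\beta\,\xi\,\hbar^4+8\zeta(5)\theta\,\xi^3\hbar^5+O(\hbar^6),$$

where β is a power series in ħ independent of ξ.

In case (a) every holonomy is 1, which contradicts (5.1) at order ħ³. For so(N) and λ = (2,1) the discrepancy is ζ(3)N(N−2)ħ³.

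In case (b), a square with bottom κ has holonomy w(κ+ε_i)/w(κ+ε_j), where w = v v̂. The product over the three squares above κ = (2,1,0), taken cyclically, is therefore 1. Their parameters satisfy ξ₁₂ + ξ₂₃ + ξ₃₁ = 0. By (5.1) the logarithm of that product is 24ζ(5)θ ξ₁₂ξ₂₃ξ₃₁ħ⁵ + O(ħ⁶), which is nonzero. ∎

### 5.3 Braided chains

The braided tensor product of two module algebras has the cross relation ba = ±(𝓡⁽²⁾▷a)(𝓡⁽¹⁾▷b), where a is in the first factor, b is in the second, and ± is the Koszul sign. Here one may use either 𝔤 or 𝔤₀, with the corresponding Ω. The following is the unbraiding idea of [4], applied to Theorem 1.

**Corollary 2.** *Let f₁, f₂ be covariant deforming maps for the same quantum group. Then*

$$a\mapsto\mathcal F^{-1}\big(f_1(a)\otimes1\big)\mathcal F,\qquad b\mapsto q^{\Omega}\mathcal F_{21}^{-1}\big(1\otimes f_2(b)\big)\mathcal F_{21}\,q^{-\Omega}$$

*is a covariant deforming map for the braided tensor product. Here 𝓕 and Ω are evaluated by σ₁⊗σ₂. By iteration, Theorem 1 gives explicit deforming maps for chains of any length, including those for so(N) and sp(2N).*

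*Proof.* On the tensor product of the two Fock spaces, let a act on the first factor. Let b act by braiding the second factor to the left, applying f₂(b), and braiding back. This operator is 𝓡₂₁(1⊗f₂(b))𝓡₂₁⁻¹. Naturality of the braiding and the hexagon identity give the cross relation and covariance with respect to Δ_h. Conjugation by 𝓕⁻¹ replaces Δ_h by Δ, and 𝓕⁻¹𝓡₂₁ = q^Ω𝓕₂₁⁻¹. The resulting map is the identity modulo h, so it is an isomorphism. ∎

### 5.4 Completeness of the table

Let 𝔤₀ now be any simple Lie algebra and V a nontrivial simple module. Define relations (2.2) with Π̂ = 𝓕Π𝓕⁻¹ and with R̂ any scalar multiple of the braid matrix that reduces to P at h = 0. The following consistency condition is essentially [3, Lemma 1].

**Proposition 5.** *If these relations admit a deforming map, then (1 + R̂)Π̂ = 0.*

*Proof.* Multiply the first relation (3.1) on the left by A and use the third relation twice. The cubic term vanishes because R̂₁R̂₂Π̂₁ = Π̂₂R̂₁R̂₂. What remains is (1⊗A⁺)(1 + R̂)Π̂ = 0. The $A^+_\alpha$ are linearly independent, so the claim follows. ∎

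**Proposition 6.** *If these relations admit a deforming map, then (𝔤₀, V) occurs in the table, up to an automorphism of 𝔤₀.*

*Proof.* By Proposition 5, the Casimir is scalar on Λ²V in the Weyl case and on Sym²V in the Clifford case.

In the Weyl case the creators generate a flat deformation of the symmetric algebra. Zwicknagl's classification [8] says that V is then either the abelian nilradical of a parabolic subalgebra of a simple Lie algebra, or the defining module of sp(2N). The former are the Weyl rows of the table. For N ≥ 2 the latter has two Casimir eigenvalues on Λ²V, so it is excluded.

In the Clifford case Sym²V must be simple, because the Casimir is strictly largest on its top component. The highest weight orbit in ℙ(V) is cut out by quadrics (Kostant's theorem), so it is all of ℙ(V). The only simple groups transitive on ℙ(V) are SL(V) and Sp(V). ∎

Proposition 5 also fixes the scalar in R̂. Thus, after rescaling h, Theorem 1 solves every such problem that has a solution.

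## 6. ∗-Structures and numerical values of q

For real h, the identities (2.1) hold with a unitary twist defined on all finite-dimensional modules. This is [7, Theorem 1.1], which rests on the Kazhdan–Lusztig equivalence. It is stated there for simple Lie algebras and q < 1. Taking products and complex conjugates gives the cases needed here.

**Theorem 2.** *Let q > 0 and use such a twist. Then (5.2) and (5.3) define operators on the undeformed algebraic Fock space S. They satisfy (2.2) and $A^\alpha=(A^+_\alpha)^\dagger$, and the vacuum is cyclic for them. They realize the deformed Fock ∗-representation.*

*Proof.* For real h the parameter ħ is imaginary, so every factor in (5.2) is finite and nonzero. In each degree, equations (3.3) are identities between finite matrices whose entries are real-analytic in h ∈ ℝ. Their Taylor series agree by Theorem 1, so they hold for all real h.

Proposition 1 applies equally to the numerical twist and gives (2.2). Unitarity of F gives A = (A⁺)†. The vacuum is cyclic because F is invertible and every $c_i(\lambda)m_i^\lambda$ is onto. Finally, the third relation (2.2) determines all inner products of vectors created from a unit vacuum. This identifies the representation up to unitary equivalence. ∎

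## 7. Final remarks

Once a twist is chosen, the covariant deforming map depends on the module only through the two numbers r and θ. The moduli of its coefficients are fixed by the spectrum of the number operator together with the moduli of the holonomies. Their phases are fixed, up to conjugation, by one connection problem for ₃F₂.

As in [1], the twist is an input and is not computed here. We have not classified the reducible modules that admit a deformation, and we make no claim about representations other than the Fock representation.

## A. Appendix

### A.1 Verification of (H1)–(H4)

**Weyl cases.** The space V*⊕𝔤⊕V is a simple Lie algebra in which V is abelian. Normalize its invariant form so that long roots have length 1, and let Ω be dual to its restriction to 𝔤. Up to sign, the pairing of Ω(v⊗w) with f⊗g ∈ V*⊗V* is ([[v,f],w],g). This is symmetric in v and w, which proves (H1).

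Let β₁ > … > β_r be Harish-Chandra's strongly orthogonal roots. They are orthonormal, and β₁ is the highest weight of V. The Hua–Kostant–Schmid theorem [15] is (H2), with S_λ of highest weight Σλ_iβ_i.

The multiplicity of S_λ in V⊗S_κ is at most the multiplicity of the weight Σ(λ_i−κ_i)β_i in V. The weights of V are roots, so they have multiplicity one and length at most 1. This gives (H3).

The restricted roots (β_i−β_j)/2 have multiplicity 2θ [15]. Hence (β₁−β_i, ϱ) = θ(i−1), where ϱ is the half-sum of the positive roots of 𝔤. The formula C_ω = (ω, ω+2ϱ) now gives (H4).

**Clifford case of sl(M)⊕sl(N).** Take Ω = ½(Ω_{gl(M)} − Ω_{gl(N)}), where each term acts on two defining modules as the flip. This vanishes on Sym²V, which is (H1). Skew Howe duality [16] gives (H2), with S_λ the product of the Schur modules of shapes λ and λ′. Pieri's rule gives (H3). The two tensors act on an added box by its content and by minus its content, which gives (H4).

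**Clifford case of sp(2N).** Take Ω = ½(z⊗z − Ω_{sp}), where z is the central generator and the weights of V have length 1. Since Ω_{sp} = 1 on Sym²V, (H1) holds. The Lefschetz decomposition gives (H2), with $S_\lambda=\omega^{\lambda_2}\Lambda_0^{\lambda_1-\lambda_2}$. Here ω is the symplectic form and $\Lambda_0^k$ is the primitive part of Λ^kV. The weight argument above gives (H3). The Casimir of $\Lambda_0^k$ is k(2N+2−k), and substitution gives (H4).

### A.2 Proof of Proposition 4

We examine each component V⊗V⊗S_κ → S_λ of the equation. We may take h real and nonzero and pass to Taylor series afterwards.

Suppose that exactly one path leads from κ to λ, and let e be the corresponding component of a⁺(1⊗a⁺). By (H4), e is a left eigenvector of Ω₂₃ and of D − T. The even part of the second eigenvalue equation shows that it is also a left eigenvector of T = Ω₁₂. Hence eG₀ = eG₁, so eΦ = e and eΦΠ = 0. No condition arises.

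Now consider a square. We claim that

$$\phi\,\Phi\Pi=\frac{K}{2\xi}B(-\xi)\,eD,\qquad \phi'\Phi\Pi=-\frac{K}{2\xi}B(\xi)\,eD,\tag{A.1}$$

where

$$K=\frac{\Gamma(\frac12-\hbar)\,\Gamma(\frac12+\hbar\theta)}{\sqrt\pi\;\Gamma(\frac12+\hbar(\theta-1))}.$$

Since eD ≠ 0, this implies the proposition.

Let Pw = −w. Then Tw = 0, so G₀(x)w is holomorphic at 0 with value w. Put

$$\eta=2\hbar,\qquad x=1-e^{-2\tau},\qquad Z=\Omega_{12}+\Omega_{13}+\Omega_{23}.$$

The operator Z commutes with all the Ω_{ab}, and 2Ω₂₃ = Z + D − T. The function g = exp(ητZ)G₀w therefore satisfies

$$\frac{dg}{d\tau}=\eta\,(T\coth\tau-D)\,g,\qquad g(0)=w.$$

Let u = eg. From G₀ = G₁Φ and Lemma 2 we get, as τ → ∞,

$$u=\exp(-\eta\xi\tau)\,\phi\Phi w+\exp(\eta\xi\tau)\,\phi'\Phi w+o(1).\tag{A.2}$$

Put y = eTg, v = (tanh τ) eDg, s = sinh τ and ϑ = s d/ds. By (4.1) these three functions satisfy a closed system:

$$\vartheta u=\eta(y-v),\qquad \vartheta y=\eta\big(\theta u+(1-\theta)y\big),\qquad s^{-2}(\vartheta-1)v+\vartheta v=\vartheta y-\eta\xi^2u .$$

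They are holomorphic in s near 0 and vanish there. Write u = Σu_k s^k and v = Σv_k s^k, so that v₁ = eDw. The first two equations give the first formula below, and the third equation then gives the second:

$$u_k=-\eta\,\frac{k+\eta(\theta-1)}{(k-\eta)(k+\eta\theta)}\,v_k,\qquad \eta(k+1)\,v_{k+2}=(k^2-\eta^2\xi^2)\,u_k .$$

All even coefficients vanish. The odd ones sum to

$$u=u_1\,s\;{}_3F_2\!\left(\begin{matrix}\frac12-\hbar\xi,\ \ \frac12+\hbar\xi,\ \ \frac32+\hbar(\theta-1)\\ \frac32-\hbar,\ \ \frac32+\hbar\theta\end{matrix}\,;\,-s^2\right).$$

Call the upper parameters a₁, a₂, a₃ and the lower ones b₁, b₂. By (3.4), and because ħ is imaginary, no two a_j differ by an integer. The connection formula at infinity [20] then reads

$${}_3F_2(a;b;-z)=\sum_{j=1}^3\frac{\Gamma(b_1)\Gamma(b_2)}{\Gamma(b_1-a_j)\Gamma(b_2-a_j)}\prod_{k\ne j}\frac{\Gamma(a_k-a_j)}{\Gamma(a_k)}\;z^{-a_j}\big(1+O(z^{-1})\big).$$

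The term j = 3 contributes O(s⁻²) to u. The term j = 1 contributes

$$u_1\,s^{2\hbar\xi}\;\frac{\Gamma(b_1)\Gamma(b_2)}{\Gamma(a_3)}\;\frac{\Gamma(2\hbar\xi)}{\Gamma(\frac12+\hbar\xi)}\;\frac{\gamma(\xi+\theta-1)}{\gamma(\xi-1)\gamma(\xi+\theta)}+o(1).$$

By the duplication formula,

$$\frac{\Gamma(2\hbar\xi)}{\Gamma(\frac12+\hbar\xi)}=\frac{2^{2\hbar\xi}\,\gamma(\xi)}{2\sqrt\pi\,\hbar\xi}.$$

Insert the value of u₁ and use (2s)^{2ħξ} = exp(ηξτ) + o(1). The contribution becomes

$$-\frac{K}{2\xi}B(\xi)\exp(\eta\xi\tau)\,eDw+o(1).$$

The term j = 2 is obtained by replacing ξ with −ξ. The two oscillating exponentials have different frequencies, so comparison with (A.2) proves (A.1). ∎

### A.3 Proof of Proposition 3

**The Fock space as a quotient.** Let π_n : V^{⊗n}[[h]] → Sⁿ[[h]] apply n creators to the vacuum, so that π_n = A⁺(1⊗π_{n−1}). It is U_h𝔤-linear, and it is onto because it is onto modulo h. It kills I_n = Σ_k im Π̂_k.

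The quotient by I_n reduces to Sⁿ modulo h. By Nakayama's lemma it is generated by dim Sⁿ elements. It maps onto a free module of that rank, so ker π_n = I_n.

**The annihilators.** We use the standard braided derivative [18]:

$$K_n=1+\hat R_1+\hat R_1\hat R_2+\dots+\hat R_1\cdots\hat R_{n-1}=1+\hat R_1(1\otimes K_{n-1}).$$

The third relation (3.1), together with the vacuum condition, is equivalent to Aπ_n = (1⊗π_{n−1})K_n. This proves uniqueness.

For existence we need K_nI_n ⊂ V⊗I_{n−1}. Let w ∈ im Π̂_k, and consider the terms R̂₁⋯R̂_j w.

- The terms j = k−1 and j = k cancel, because R̂_k w = −w.
- The terms with j < k−1 lie in im Π̂_k, and they occur only when k ≥ 2.
- The terms with j > k lie in im Π̂_{k+1}, by the braid relation.

Thus A exists. It is U_h𝔤-linear and reduces to a modulo h.

Put Q_n = Π̂₁(1⊗K_{n−1})K_n. The recursion for K_n gives

$$(1\otimes K_{n-1})K_n=(1+\hat R_1)(1\otimes K_{n-1})+\hat R_2\hat R_1(1\otimes1\otimes K_{n-2})(1\otimes K_{n-1}).$$

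Since Π̂₁R̂₂R̂₁ = R̂₂R̂₁Π̂₂, it follows that Q_n = R̂₂R̂₁(1⊗Q_{n−1}). As Q₂ = Π̂(1 + R̂) = 0, every Q_n vanishes. This is the second relation (3.1).

**The number operator.** We use the half twist, in the spirit of the coboundary symmetry in [19]. Let W₁ = 1 and W_n = R̂₁⋯R̂_{n−1}(W_{n−1}⊗1). Since W_nR̂_k = R̂_{n−k}W_n, it preserves I_n. It therefore induces a U_h𝔤-linear operator W on Sⁿ[[h]], which is the identity modulo h.

The full twist W_n² acts on the isotypic component of type S_λ as q^{C_λ−nC_V}. Hence W acts on S_λ as w_λ = q^{(C_λ−nC_V)/2}. By (H4), w_λ/w_{λ−ε_i} = q^{l_i}.

Define right multiplication M : S^{n−1}[[h]]⊗V → Sⁿ[[h]] by M(π_{n−1}⊗1) = π_n. Put 𝒩 = A⁺A. Then 𝒩π_n = π_nK_n, and

$$K_n=K_{n-1}\otimes1+W_n(W_{n-1}^{-1}\otimes1).$$

Consequently

$$\mathcal N M=M(\mathcal N\otimes1)+WM(W^{-1}\otimes1).$$

By Lemma 2, the component S_{λ−ε_i}⊗V → S_λ of M is nonzero. So the eigenvalue of 𝒩 increases by q^{l_i} along the edge (i, λ). Summing over the boxes of λ gives 𝒩_λ. ∎
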